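\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{notation}[prop]{Notation}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the expansion formula for Hawkes processes\\ and application to insurance derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the expansion formula of Hillairet, R\'eveillac and Rosenbaum, which expresses $\E[F\int Z_t\,dH_t]$, for a Hawkes process $H$, through shifted processes having jumps at prescribed times. On a fixed path, we trace each jump back through earlier jumps by a finite random walk. The probabilities of its trajectories add up to one, and their denominators are exactly the volumes produced by Mecke's formula. No induction on the order and no estimate of a remainder are needed. We also show how the formula must be read when $F$ depends on the underlying Poisson measure and not only on $H$, and we recover the pricing formula for cyber-insurance derivatives.
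\end{abstract}

\section{Introduction}

The aggregate loss of an insurance portfolio is traditionally modeled by independent claims arriving at the jump times of a Poisson process. Cyber risk departs from this model because one attack tends to trigger others. Bessy-Roland et al.\ (2021) \cite{BBH} found that records of data breaches are well described by the processes of Hawkes (1971) \cite{Hawkes}, whose intensity has the form
\[
\Lambda_t=\mu+\int_{(0,t)}\Phi(t-s)\,dH_s .
\]
Pricing a reinsurance contract then leads to quantities $\E[F\int Z_t\,dH_t]$, where the integral is the covered loss and $F$ describes the activation of the contract.

When $H$ is a Poisson process, Mecke's formula computes such a quantity by adding one jump to the path. Hillairet et al.\ (2018) \cite{HJR} used this idea for Cox processes. For Hawkes processes, Hillairet, R\'eveillac and Rosenbaum (2021) \cite[Theorem 3.13]{HRR} obtained the expansion
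\begin{equation}\label{eq:intro}
\E\Big[F\int_{[0,T]} Z_t\,dH_t\Big]
=\mu\sum_{n\geq1}\int_{v_n<\dots<v_1}\prod_{i=2}^n\Phi(v_{i-1}-v_i)\,
\E\big[Z_{v_1}^{v_n,\dots,v_2}F^{v_n,\dots,v_1}\big]\,dv,
\end{equation}
together with its truncation at any order with an exact remainder. The superscripts list times in $[0,T]$ at which $H$ is forced to jump. Their proof, the only one we know of, forces one jump at a time. It solves Hawkes equations restarted at a given time and identifies the composed shifts with such solutions by induction. A second induction applies Mecke's formula to functionals that have already been shifted, and a moment bound on $\Lambda$ disposes of the remainder.

\medskip\noindent
This paper has two aims.

\medskip\noindent
1. We prove the expansion, in both forms, without these steps (Theorem \ref{th:main}). Starting from a jump of $H$, walk backwards in time: at a jump $s$, stop with probability $\mu/\Lambda_s$ or move to an earlier jump $r$ with probability $\Phi(s-r)/\Lambda_s$. The trajectory $v_1>\dots>v_n$ has probability
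\[
\frac{\mu\prod_{i=2}^n\Phi(v_{i-1}-v_i)}{\Lambda_{v_1}\cdots\Lambda_{v_n}} .
\]
The numerator is the weight in \eqref{eq:intro}. The denominator is the volume of the set of heights at which $n$ Poisson atoms create these $n$ jumps, so it cancels in Mecke's formula. Thus \eqref{eq:intro} follows from the fact that the walk stops.

\medskip\noindent
2. We deduce the statements of \cite{HRR}: the expansion in its original notation (Corollary \ref{cor:HRR}) and the pricing formula (Theorem \ref{th:price}). One point needs care. In \cite{HRR}, $F$ is any bounded functional of the Poisson measure driving $H$, but the shifts evaluate $F$ on a null set, and in this generality the printed formula can fail (Remark \ref{rem:example}). We prove that it holds as printed for every bounded functional of $H$, and for every bounded functional of the Poisson measure after an explicit modification on a null set.

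\medskip
The ingredients have a history. The formula, the shifted processes and the use of Mecke's formula on the Poisson embedding come from \cite{HRR}. So does the observation that the height of an accepted atom does not affect $H$. Hillairet, Mastrolia and R\'eveillac (2026) \cite{HMR} develop it further, and they also insert atoms at height zero and average over accepted heights. Hillairet and R\'eveillac (2023) \cite{HR} combine the multivariate Mecke formula with a pseudo-chaotic expansion to compute correlations. The transition probabilities of our walk are the declustering probabilities of Zhuang, Ogata and Vere-Jones (2002) \cite{ZOV}, which reflect the branching structure found by Hawkes and Oakes (1974) \cite{HO}. Describing a typical point by its line of ancestors is the method of backward trees of Kallenberg (1977) \cite{Kallenberg}, applied to critical Hawkes processes by Kirchner (2017) \cite{Kirchner}. Our contribution is to use the declustering probabilities as a pathwise partition of unity inside Mecke's formula. No result on branching processes or Palm measures is used.

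Section \ref{sec:setting} recalls two standard facts, Mecke's formula and the thinning construction. Section \ref{sec:expansion} contains the proof of the expansion, and Section \ref{sec:insurance} the application to insurance. So that nothing rests on a citation, the two standard facts are proved in Section \ref{sec:tec}.

\section{The Poisson space, Hawkes processes and thinning}\label{sec:setting}

We fix $T>0$, $\mu>0$ and a bounded Borel function $\Phi:[0,T]\to\R_+$, with supremum $\|\Phi\|_\infty$.

\subsection{The Poisson space}

Let $\X:=[0,T]\times\R_+$. The coordinates of $(t,\theta)\in\X$ are its \emph{time} and its \emph{height}. Let $\Omega$ be the set of counting measures $\omega$ on $\X$, finite on compact sets, such that
\begin{equation}\label{eq:LLN}
\lim_{b\to\infty}\frac{\omega(I\times[0,b])}{b}=|I|
\end{equation}
for every closed interval $I\subset[0,T]$ with endpoints in $T\mathbb Q$. Adding or removing finitely many atoms does not take us out of $\Omega$. By the law of large numbers, $\Omega$ carries the law $\P$ of the Poisson measure with intensity $dt\,d\theta$. We write $N$ for the identity map of $\Omega$ and $\F^N_T$ for the $\sigma$-field it generates. Almost surely, the atoms of $N$ have distinct times, all in $(0,T)$.

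\begin{prop}[Mecke's formula, {\cite[Theorem 4.4]{LP}}]\label{prop:Mecke}
For $n\geq1$ and measurable $\psi:\X^n\times\Omega\to\R_+$,
\[
\E\Big[\sum_{x_1,\dots,x_n}\psi(x_1,\dots,x_n,N)\Big]
=\int_{\X^n}\E\Big[\psi\Big(x_1,\dots,x_n,N+\sum_{i=1}^n\delta_{x_i}\Big)\Big]dx,
\]
where the sum on the left runs over the $n$-tuples of distinct atoms of $N$.
\end{prop}

\subsection{Hawkes processes by thinning}

For a finite set $S\subset[0,T]$, put $\lambda_t(S):=\mu+\sum_{s\in S,\,s<t}\Phi(t-s)$. The following is the Poisson embedding (see Br\'emaud and Massouli\'e \cite{BM}), written for the set of jump times.

\begin{prop}\label{prop:thinning}
For every $\omega\in\Omega$, exactly one finite set $S=J(\omega)$ satisfies
\begin{equation}\label{eq:thinning}
S=\{t:\ \omega\text{ has an atom }(t,\theta)\text{ with }\theta\leq\lambda_t(S)\}.
\end{equation}
The map $J$ is measurable, and $J(\omega)\cap[0,t)$ depends only on the atoms of $\omega$ with time less than $t$.
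\end{prop}

\begin{definition}
The Hawkes process and its intensity are $H_t:=\#(J\cap[0,t])$ and $\Lambda_t:=\lambda_t(J)$. An atom $(t,\theta)$ of $\omega$ is \emph{accepted} if $\theta\leq\Lambda_t(\omega)$.
\end{definition}

Almost surely, \eqref{eq:thinning} is the usual equation $H_t=\int_{(0,t]\times\R_+}\mathbf 1_{\{\theta\leq\Lambda_s\}}N(ds,d\theta)$. Note that $\Lambda_t$ depends only on the atoms with time less than $t$; we call this \emph{causality}. As in \cite{HRR}, $\mathbb F^H=(\F^H_t)_{t\in[0,T]}$ is the natural filtration of $H$, without completion. Hence an $\F^H_T$-measurable variable is a function of $J$, and the value $Z_t$ of an $\mathbb F^H$-predictable process at $t>0$ is a function of $t$ and $J\cap[0,t)$.

\section{The expansion formula}\label{sec:expansion}

\subsection{Shifted processes}

\begin{notation}
For $n\geq1$, let $\Delta^n:=\{v=(v_1,\dots,v_n):\ 0\leq v_n<\dots<v_1\leq T\}$. For $v\in\Delta^n$, let $\varphi(v):=\prod_{i=2}^n\Phi(v_{i-1}-v_i)$, which equals $1$ if $n=1$. We write $\Delta^n(J)$ for the set of $v\in\Delta^n$ whose coordinates all belong to $J$.
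\end{notation}

An atom of height zero is always accepted, so adding one forces a jump.

\begin{definition}[Shifted Hawkes process]
For $v\in\Delta^n$, set
\[
J^v(\omega):=J\Big(\omega+\sum_{i=1}^n\delta_{(v_i,0)}\Big),\qquad
H^v_t:=\#(J^v\cap[0,t]),\qquad \Lambda^v_t:=\lambda_t(J^v).
\]
\end{definition}

By \eqref{eq:thinning}, $H^v$ jumps at $v_n,\dots,v_1$ and at the times of the atoms of $N$ lying under $\Lambda^v$. It is the process $H^{v_n,\dots,v_1}$ of \cite[Definition 3.6]{HRR}.

\begin{lemma}\label{lem:box}
Let $v\in\Delta^n$, $\theta\in\R_+^n$ and $\omega'=\omega+\sum_{i=1}^n\delta_{(v_i,\theta_i)}$. The $n$ added atoms are all accepted in $\omega'$ if and only if $\theta_i\leq\Lambda^v_{v_i}(\omega)$ for every $i$. In that case $J(\omega')=J^v(\omega)$.
\end{lemma}

\begin{proof}
If a finite set $S$ satisfies $\theta_i\leq\lambda_{v_i}(S)$ for every $i$, then \eqref{eq:thinning} reads the same for $\omega'$ and for $\omega+\sum_i\delta_{(v_i,0)}$. The first condition says that $J(\omega')$ is such a set, and the second says that $J^v(\omega)$ is. By uniqueness, either condition gives $J(\omega')=J^v(\omega)$, and hence the other condition.
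\end{proof}

\begin{definition}[Shifted functional]
For $v\in\Delta^n$, $u\in[0,1]^n$ and a bounded or non-negative random variable $Y$, set
\[
\eps^{v,u}(\omega):=\omega+\sum_{i=1}^n\delta_{(v_i,\,u_i\Lambda^v_{v_i}(\omega))},
\qquad
Y^{[v]}:=\int_{[0,1]^n}Y\circ\eps^{v,u}\,du .
\]
\end{definition}

By Lemma \ref{lem:box}, $J\circ\eps^{v,u}=J^v$ for every $u$. So if $Y$ is a functional of $H$, then $Y^{[v]}$ is simply the same functional of $H^v$.

\subsection{Statement and proof}

\begin{theorem}[Expansion formula]\label{th:main}
Let $G:[0,T]\times\Omega\to\R$ be measurable, and either non-negative or bounded. For every $M\geq1$,
\begin{equation}\label{eq:finite}
\E\Big[\int_{[0,T]}G_t\,dH_t\Big]
=\mu\sum_{n=1}^M\int_{\Delta^n}\varphi(v)\,\E\big[G_{v_1}^{[v]}\big]dv
+\int_{\Delta^{M+1}}\varphi(v)\,\E\big[G_{v_1}^{[v]}\Lambda_{v_{M+1}}\big]dv .
\end{equation}
Moreover,
\begin{equation}\label{eq:series}
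\E\Big[\int_{[0,T]}G_t\,dH_t\Big]
=\mu\sum_{n=1}^{\infty}\int_{\Delta^n}\varphi(v)\,\E\big[G_{v_1}^{[v]}\big]dv ,
\end{equation}
and the series converges absolutely when $G$ is bounded.
\end{theorem}

\begin{remark}
The setting of \cite{HRR} is $G_t=FZ_t$. The hypotheses $\|\Phi\|_1<1$ and $\int_{\Delta^n}\varphi(v)\,dv\to0$ made there are not used here.
\end{remark}

\begin{proof}
Assume first that $G\geq0$.

\medskip\noindent
\emph{Step 1: an identity on each path.} Fix $\omega$ and $t\in J$. Consider the walk on $J$ which starts at $t$ and which, when at $s$, stops with probability $\mu/\Lambda_s$ or moves to $r\in J\cap[0,s)$ with probability $\Phi(s-r)/\Lambda_s$. These probabilities add up to one by the definition of $\Lambda_s$. For $v\in\Delta^n(J)$, put
\[
w(v):=\frac{\varphi(v)}{\Lambda_{v_1}\cdots\Lambda_{v_n}} .
\]
If $v_1=t$, the trajectory of the walk equals $v$ with probability $\mu\,w(v)$, and begins with $v$ with probability $w(v)\Lambda_{v_n}$. The probabilities of visiting at most $M$ points and at least $M+1$ points add up to one. Multiplying this equality by $G_t$ and summing over $t\in J$, we get
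\begin{equation}\label{eq:path}
\int_{[0,T]}G_t\,dH_t
=\mu\sum_{n=1}^M\ \sum_{v\in\Delta^n(J)}w(v)\,G_{v_1}
+\sum_{v\in\Delta^{M+1}(J)}w(v)\,G_{v_1}\Lambda_{v_{M+1}} .
\end{equation}
Since $\Delta^n(J)$ is empty for $n>H_T$, this also holds with $M=\infty$ and without the last sum.

\medskip\noindent
\emph{Step 2: expectation.} Let $Y_v(\omega)\geq0$ be measurable in $(v,\omega)$. Almost surely, a sum over $\Delta^n(J)$ is a sum over the $n$-tuples of accepted atoms with decreasing times. Mecke's formula, Lemma \ref{lem:box} and the substitution $\theta_i=u_i\Lambda^v_{v_i}$ therefore give
\begin{align*}
\E\Big[\sum_{v\in\Delta^n(J)}w(v)\,Y_v\Big]
&=\int_{\Delta^n}\varphi(v)\,\E\bigg[\int_{\prod_i[0,\Lambda^v_{v_i}]}
\frac{Y_v\big(N+\sum_i\delta_{(v_i,\theta_i)}\big)}{\Lambda^v_{v_1}\cdots\Lambda^v_{v_n}}\,d\theta\bigg]dv\\
&=\int_{\Delta^n}\varphi(v)\,\E\big[Y_v^{[v]}\big]dv .
\end{align*}
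Apply this to each term of \eqref{eq:path}. In the last term, the factor $\Lambda_{v_{M+1}}$ is unchanged by $\eps^{v,u}$, by causality. We obtain \eqref{eq:finite}, and \eqref{eq:series} from the case $M=\infty$.

\medskip
Finally, \eqref{eq:series} with $G=1$ gives $\E[H_T]\leq\mu\sum_{n\geq1}\|\Phi\|_\infty^{n-1}T^n/n!<\infty$. For bounded $G$ we may therefore subtract the formulas for $G^+$ and $G^-$.
\end{proof}

\subsection{The formula in its original notation}

In \cite{HRR}, a jump is forced by adding an atom on the graph of the intensity. With $\eps^+_t(\omega):=\omega+\delta_{(t,\Lambda_t(\omega))}$, the definitions there read
\[
F^{v_n,\dots,v_1}:=F\circ\eps^+_{v_1}\circ\dots\circ\eps^+_{v_n},
\qquad
Z^{v_n,\dots,v_2}_{v_1}:=Z_{v_1}\circ\eps^+_{v_2}\circ\dots\circ\eps^+_{v_n},
\]
the latter being $Z_{v_1}$ when $n=1$.

\begin{corollary}[{\cite[Theorem 3.13]{HRR}}]\label{cor:HRR}
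Every bounded $\F^N_T$-measurable random variable has a version $F$ such that, for every bounded $\mathbb F^H$-predictable process $Z$ and every $M\geq1$,
\begin{align*}
\E\Big[F\int_{[0,T]}Z_t\,dH_t\Big]
&=\mu\sum_{n=1}^M\int_{\Delta^n}\varphi(v)\,\E\big[Z^{v_n,\dots,v_2}_{v_1}F^{v_n,\dots,v_1}\big]dv\\
&\qquad+\int_{\Delta^{M+1}}\varphi(v)\,\E\big[Z^{v_{M+1},\dots,v_2}_{v_1}F^{v_{M+1},\dots,v_1}\Lambda_{v_{M+1}}\big]dv\\
&=\mu\sum_{n=1}^\infty\int_{\Delta^n}\varphi(v)\,\E\big[Z^{v_n,\dots,v_2}_{v_1}F^{v_n,\dots,v_1}\big]dv .
\end{align*}
No change of version is needed if the variable does not depend on the heights of the accepted atoms, in particular if it is $\F^H_T$-measurable.
\end{corollary}

\begin{proof}
By causality, the atoms added by $\eps^+_{v_1}\circ\dots\circ\eps^+_{v_n}$ lie on the graph of the final intensity. They are thus accepted, and this intensity is $\Lambda^v$ by Lemma \ref{lem:box}. So the composition equals $\eps^{v,\mathbf 1}$, where $\mathbf 1=(1,\dots,1)$. As $Z_{v_1}$ depends only on $J\cap[0,v_1)$, it follows that $Z_{v_1}\circ\eps^{v,u}=Z^{v_n,\dots,v_2}_{v_1}$ for every $u$.

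Theorem \ref{th:main} with $G_t=FZ_t$ now gives both formulas, for any bounded $F$, with $F^{[v]}$ in place of $F^{v_n,\dots,v_1}=F\circ\eps^{v,\mathbf 1}$. These two variables coincide if $F$ does not depend on the heights of the accepted atoms.

In general, let $\widetilde F(\omega)$ be the mean of $F$ when the heights of the finitely many atoms of $\omega$ on the graph of $\Lambda(\omega)$ are multiplied by independent uniform variables on $[0,1]$. By Mecke's formula and causality, the expected number of atoms of $N$ on the graph of $\Lambda$ is $\E\int_\X\mathbf 1_{\{\theta=\Lambda_t\}}\,dt\,d\theta=0$. Hence $\widetilde F=F$ almost surely. For fixed $v$ the same argument applies to $\Lambda^v$, so almost surely the atoms of $\eps^{v,\mathbf 1}(N)$ on the graph of its intensity are exactly the $n$ added ones. Hence $\widetilde F^{v_n,\dots,v_1}=F^{[v]}$ almost surely, and $\widetilde F$ is the required version.
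\end{proof}

\begin{remark}\label{rem:example}
The choice of a version cannot be dispensed with. Take $\Phi=0$, $\mu=1$, $Z=1$, and let $F$ be the indicator that $N$ has no atom in $[0,T]\times[0,1/2]$. Then $\E[FH_T]=\frac T2e^{-T/2}$. An atom added at height $1$ does not change $F$, so the right-hand side of \eqref{eq:intro} equals $Te^{-T/2}$. By contrast, $F^{[v]}=F/2$ gives the correct value. The step of \cite{HRR} concerned is Lemma 3.10, which treats $F(\omega+\delta_{(t,\theta)})$ as constant in $\theta\in[0,\Lambda_t]$. This is true for functionals of $H$, so the pricing formula of that paper is not affected.
\end{remark}

\section{Insurance derivatives}\label{sec:insurance}

Let $(\eta_i,\vartheta_i)_{i\geq1}$ and $(\bar\eta_i,\bar\vartheta_i)_{i\geq1}$ be independent and identically distributed $\R_+^2$-valued variables, independent of $N$. Let $f,g,h$ be bounded non-negative Borel functions, let $\kappa\geq0$, and let $\tau_1<\tau_2<\cdots$ be the jump times of $H$. The loss which activates the contract and the loss which it covers are
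\[
L_T:=\sum_{i=1}^{H_T}e^{-\kappa(T-\tau_i)}f(\eta_i),
\qquad
K_T:=\sum_{i=1}^{H_T}e^{-\kappa(T-\tau_i)}g(\eta_i,\vartheta_i).
\]
For $v\in\Delta^n$, let $\sigma^v_1<\sigma^v_2<\cdots$ be the points of $J^v\setminus\{v_1,\dots,v_n\}$, and set
\[
L^v_T:=\sum_{k=1}^ne^{-\kappa(T-v_k)}f(\bar\eta_k)+\sum_{i=1}^{H^v_T-n}e^{-\kappa(T-\sigma^v_i)}f(\eta_i).
\]

\begin{theorem}[{\cite[Theorem 4.3]{HRR}}]\label{th:price}
We have
\[
\E[K_T\,h(L_T)]=\mu\sum_{n=1}^\infty\int_{\Delta^n}\varphi(v)\,e^{-\kappa(T-v_1)}\,
\E\big[g(\bar\eta_1,\bar\vartheta_1)\,h(L^v_T)\big]dv .
\]
\end{theorem}

\begin{proof}
Attach independent copies $(\eta_s,\vartheta_s)$ of a claim to the points $s$ of a finite set $S$, and put
\[
\gamma(t,S):=e^{-\kappa(T-t)}\,\E\Big[g(\eta_t,\vartheta_t)\,h\Big(\sum_{s\in S}e^{-\kappa(T-s)}f(\eta_s)\Big)\Big]
\]
for $t\in S$, and $\gamma(t,S):=0$ otherwise. Conditioning on $N$ gives $\E[K_Th(L_T)]=\E[\int\gamma(t,J)\,dH_t]$. Apply \eqref{eq:series} to $G_t=\gamma(t,J)$, for which $G^{[v]}_{v_1}=\gamma(v_1,J^v)$, and call $(\bar\eta_k,\bar\vartheta_k)$ the claim attached to $v_k$.
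\end{proof}

\section{Technical material}\label{sec:tec}

\subsection{Proof of Proposition \ref{prop:Mecke}}

This is the textbook argument. By monotone convergence, we may assume that $\psi$ vanishes unless $x_1,\dots,x_n$ all lie in a box $B=[0,T]\times[0,b]$. Let $N'$ be the restriction of $N$ to $\X\setminus B$. Independently of $N'$, the box contains a Poisson number $k$ of independent uniform atoms, which form $k!/(k-n)!$ ordered $n$-tuples. By symmetry, the left-hand side of the formula equals
\[
e^{-|B|}\sum_{k\geq n}\frac1{(k-n)!}\int_{B^k}
\E\Big[\psi\Big(x_1,\dots,x_n,N'+\sum_{i=1}^k\delta_{x_i}\Big)\Big]dx_1\cdots dx_k .
\]
The sum over $k-n\geq0$ and the integral over $x_{n+1},\dots,x_k$ rebuild the restriction of $N$ to $B$. This gives the right-hand side. \qed

\subsection{Proof of Proposition \ref{prop:thinning}}

\emph{Uniqueness and causality.} Let $S$ and $S'$ be finite solutions for $\omega$ and $\omega'$. If $s$ is the least point belonging to exactly one of them, then $\lambda_s(S)=\lambda_s(S')$. By \eqref{eq:thinning}, $\omega$ and $\omega'$ must differ at time $s$. Both properties follow.

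\medskip\noindent
\emph{Existence.} Set $\tau_0:=-\infty$. Given $\tau_1,\dots,\tau_k$, consider the atoms $(t,\theta)$ with $t>\tau_k$ and $\theta\leq\lambda_t(\{\tau_1,\dots,\tau_k\})$. Their heights are at most $\mu+k\|\Phi\|_\infty$, so there are finitely many. If there is none, $\{\tau_1,\dots,\tau_k\}$ solves \eqref{eq:thinning}. Otherwise let $\tau_{k+1}$ be the least of their times. Each step is measurable.

Suppose that the procedure never stops. The sequence $(\tau_k)$ converges, so all its terms but a finite number $m$ lie in an interval $I$ as in \eqref{eq:LLN} with $|I|\,\|\Phi\|_\infty<1$. Then
\[
k-m\leq\omega\big(I\times[0,\mu+k\|\Phi\|_\infty]\big)\qquad\text{for all }k .
\]
Dividing by $k$ and letting $k\to\infty$ gives $1\leq|I|\,\|\Phi\|_\infty$, a contradiction. \qed

\end{document}
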